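\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{qstn}{Question}
\newtheorem*{thmBT}{Theorem}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{corB}{Corollary \ref{natural}}
\newtheorem*{thmC}{Theorem \ref{equicon}}
\newtheorem*{thmD}{Theorem \ref{adcon}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\thry}[1]{\mathsf{#1}}
\newcommand{\bc}{\mathsf{b}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
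\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Independent families modulo arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahrke and Trang showed that dependent choice and the property of Baire rule out maximal $\mathcal{J}$-independent families on an ordinal for certain ideals $\mathcal{J}$. We show in $\mathsf{ZF}$ that if all sets of reals have the property of Baire, then no Dedekind infinite $\mathcal{J}$-independent family is maximal, whatever the ordinal and whatever the ideal. The Ramsey property also suffices, as does Lebesgue measurability with countable choice for reals. One cannot weaken ``Dedekind infinite'' to ``infinite'': the existence of a counterexample is equiconsistent with a measurable cardinal and, relative to $\mathsf{AD}_{\mathbb{R}}+\mathsf{DC}$, is consistent with $\mathsf{AD}$.
\end{abstract}

\maketitle

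\setcounter{section}{-1}
\section{Introduction}

\setcounter{subsection}{-1}
\subsection{Earlier Work}
A family of subsets of $\omega$ is independent if, whenever one intersects finitely many of its members with the complements of finitely many others, the result is infinite. Zorn's lemma extends every such family to a maximal one, but the extension cannot be simple. Miller \cite{miller} proved that no maximal independent family is analytic. Brendle, Fischer, and Khomskii \cite{bfk} observed that his argument needs only the property of Baire, so that under $\thry{AD}$ there are no such families on $\omega$. He, Luo, and Zhang \cite{hlz} showed in $\thry{ZF}+\thry{AC}_\omega(\R)$ that Lebesgue measurability or the Ramsey property may be used instead, and that this holds within any sufficiently closed pointclass.

On uncountable cardinals maximality can have large cardinal strength. Kunen \cite{kunen} proved that over $\thry{ZFC}$ the existence of a maximal $\sigma$-independent family, where countable boolean combinations are allowed, is equiconsistent with a measurable cardinal.

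\subsection{Removing the Hypotheses}
We work in $\thry{ZF}$. Ideals are proper, but need not contain the singletons. A set is Dedekind infinite if $\omega$ injects into it. We write $\sB(\kappa)$ for the ideal of bounded subsets of $\kappa$, and $\fin$ for $\sB(\omega)$. Bahrke and Trang \cite{bt} studied the following notion.

\begin{defn}
Given an ideal $\sJ$ on an ordinal $\kappa$, a family $\sF\subseteq\wp(\kappa)$ is $\sJ$-independent if no boolean combination $\bigcap X\setminus\bigcup Y$, with $X,Y\subseteq\sF$ finite and disjoint, lies in $\sJ$. Here $\bigcap\emptyset=\kappa$. The family is maximal if it has no proper $\sJ$-independent extension.
\end{defn}

Their main theorem involves the density ideal $\id_\sJ(\sF)$, which we recall in section \ref{sec:ind}. They write $\fin\le\langle\sJ,\id_\sJ(\sF)\rangle$ if there is a map $\Sigma$, from the infinite co-infinite subsets of $\omega$ to the $\sJ$-positive sets with $\sJ$-positive complement, which preserves complements modulo $\sJ$ and has $\Sigma(x)\cap\Sigma(y)\in\id_\sJ(\sF)$ whenever $x\cap y$ is finite.

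\begin{thmBT}[Bahrke, Trang \cite{bt}]
Let $\sF$ be a $\sJ$-independent family on $\kappa$.
\begin{enumerate}
\item If $\thry{DC}$ holds, all sets of reals have the property of Baire, and $\fin\le\langle\sJ,\id_\sJ(\sF)\rangle$, then $\sF$ is not maximal.
\item Suppose every infinite set is Dedekind infinite, $\kappa$ is a cardinal, and $\sF$ is infinite. Suppose also that $\sJ$ is $\omega_1$-complete, or else that $\cf(\kappa)=\omega$ and $\sB(\kappa)\subseteq\sJ\subseteq[\kappa]^{<\kappa}$. Then $\sF$ is not maximal under any of the following: $\thry{AD}+\thry{DC}_\R+\kappa<\Theta$; $\thry{AD}+\thry{DC}_\R+V=L(\R,J)$ for a set of ordinals $J$; $\thry{AD}^++V=L(\wp(\R))$.
\end{enumerate}
\end{thmBT}

We remove dependent choice, the restrictions on the ideal, and the restrictions on the model.

\begin{thmA}
Assume that all sets of reals have the property of Baire, or that $\omega\to(\omega)^\omega_2$, or that $\thry{AC}_\omega(\R)$ holds and all sets of reals are Lebesgue measurable. Let $\sJ$ be any ideal on any ordinal. Then no Dedekind infinite $\sJ$-independent family is maximal.
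\end{thmA}

The base theory of \cite{bt} says that every infinite set is Dedekind infinite. Over that theory, then, $\thry{AD}$ alone excludes all infinite maximal $\sJ$-independent families on ordinals. This answers the closing question of \cite{bt}, about $V=L(\thry{On}^\omega)+\thry{AD}+\neg\thry{DC}$, in the negative. In the three settings of (2) above the base theory is not needed either.

\begin{corB}
Assume $\thry{AD}$. Suppose $\kappa<\Theta$, or $V=L(\R,J)$ for a set of ordinals $J$, or $V=L(\wp(\R))$. Then for no ideal $\sJ$ on $\kappa$ is there an infinite maximal $\sJ$-independent family.
\end{corB}

One would like to delete the word ``Dedekind'' from theorem \ref{main}. This is possible only if measurable cardinals are inconsistent, and determinacy does not help.

\begin{thmC}
The following theories are equiconsistent.
\begin{enumerate}
\item $\thry{ZFC}$ $+$ there is a measurable cardinal.
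\item $\thry{ZF}$ $+$ all sets of reals have the property of Baire $+$ for some ideal $\sJ$ on an ordinal there is an infinite maximal $\sJ$-independent family.
\item $\thry{ZF}$ $+$ all three hypotheses of theorem \ref{main} $+$ for some regular $\kappa$ there is an infinite maximal $\sB(\kappa)$-independent family.
\end{enumerate}
\end{thmC}

\begin{thmD}
If $\thry{ZF}+\thry{DC}+\thry{AD}_\R$ is consistent, then so is $\thry{ZF}+\thry{AD}$ $+$ for some regular $\kappa$ there is an infinite maximal $\sB(\kappa)$-independent family.
\end{thmD}

From \cite{bt} we keep the idea of using a countable subfamily to cut $\kappa$ into countably many sets in the density ideal. The proof there continues, after Miller, with a perfect almost disjoint family and a $\Delta$-system. We instead define a maximal linked system outright from a maximal independent family. The counterexamples use a symmetric product of Kaplan's splitting forcing \cite{kaplan}.

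\section{Regularity and Linked Systems}

We first list the results that we quote. As usual, $\Theta$ is the least nonzero ordinal which is not a surjective image of $\R$. A normal measure on an uncountable cardinal $\kappa$ is a nonprincipal $\kappa$-complete ultrafilter such that every regressive function is constant on one of its members.

\begin{fact}[see {\cite[\S\S27--28]{kanamori}}, \cite{mos}]\label{ad}
Assume $\thry{AD}$. Then $\thry{AC}_\omega(\R)$ holds and all sets of reals have the property of Baire. Of any two subsets of $\omega^\omega$, one is a continuous preimage of the other or of its complement (Wadge). If $\kappa<\Theta$ then $\R$ surjects onto $\wp(\kappa)$ (Moschovakis).
\end{fact}

\begin{fact}\label{adr}
Assume $\thry{DC}+\thry{AD}_\R$. Cofinally many $\kappa<\Theta$ carry a normal measure \cite{kkmw}, and each such measure is ordinal definable (Kunen; see \cite{steel}). There is a nonzero $\theta<\Theta$ such that no surjection $\R\to\theta$ is ordinal definable from a real (Solovay \cite{sol78}).
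\end{fact}

\begin{fact}[Solovay \cite{sol71}]\label{sat}
Assume $\thry{ZFC}$. Suppose some set carries a proper $\sigma$-ideal which contains the singletons and has no uncountable disjoint family of positive sets. Then there is an inner model with a measurable cardinal.
\end{fact}

\begin{fact}\label{levy}
Assume $\thry{ZFC}$, let $\delta$ be inaccessible, and let $g\subseteq\thry{Col}(\omega,{<}\delta)$ be generic. In $V[g]$, every set of reals definable from a real and members of $V$ is Lebesgue measurable, has the property of Baire \cite{sol70}, and is Ramsey \cite{mathias}. A normal measure of $V$ on a cardinal above $\delta$ generates a normal measure of $V[g]$ \cite{ls}.
\end{fact}

The next definition is de Groot's notion of a maximal linked system (see \cite{baayen}), taken modulo an ideal.

\begin{defn}
Let $\sI$ be an ideal on $\kappa$ and $Y\subseteq\kappa$. A maximal $\sI$-linked system on $Y$ is a family $\sL\subseteq\wp(Y)$ such that $a\cap a'\notin\sI$ for all $a,a'\in\sL$, and such that for every $a\subseteq Y$ either $a\in\sL$ or $Y\setminus a\in\sL$.
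\end{defn}

Such an $\sL$ contains exactly one of $a$ and $Y\setminus a$. It is invariant modulo $\sI$: if $a\in\sL$, $a'\subseteq Y$, and $a\setminus a'\in\sI$, then $Y\setminus a'\notin\sL$ and so $a'\in\sL$. Regularity will be used only through two statements.
\begin{itemize}
\item[$\thry{NL}$:] There is no maximal $\fin$-linked system on $\omega$.
\item[$\thry{WM}$:] Every well-orderable subset of $2^\omega$ is meagre.
\end{itemize}
Meagre means covered by a sequence of nowhere dense sets. The arguments for the following proposition are of a familiar kind. Those for $\thry{NL}$ are the usual ones against ultrafilters, and the last follows the proof that additivity of measure gives dominating reals \cite{miller84}. We include them to keep track of choice.

\begin{prop}\label{reg}
Each of the following implies $\thry{NL}+\thry{WM}$.
\begin{enumerate}
\item All sets of reals have the property of Baire.
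\item $\omega\to(\omega)^\omega_2$.
\item $\thry{AC}_\omega(\R)$ holds and all sets of reals are Lebesgue measurable.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\sL$ is a maximal $\fin$-linked system, viewed as a subset of $2^\omega$. For $s\in2^{<\omega}$, flipping all bits from position $|s|$ on is a measure preserving homeomorphism of $[s]$ which exchanges $[s]\cap\sL$ and $[s]\setminus\sL$. So neither set is comeagre in $[s]$, which contradicts (1). Under (3), $\sL$ would have relative measure $1/2$ in every $[s]$, against the density theorem. For (2), colour $a=\{a_0<a_1<\cdots\}$ by whether $\bigcup_k[a_{2k},a_{2k+1})\in\sL$. Deleting $a_0$ changes the colour, so no set is homogeneous. This proves $\thry{NL}$ in each case.

Now let $X\subseteq2^\omega$ be well-orderable. Under (1), if $X$ is not meagre then it is comeagre in some $[s]$ and so contains a copy of $2^\omega$. Then $2^\omega$ is well-orderable and there is a nonprincipal ultrafilter on $\omega$, contrary to $\thry{NL}$.

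For (2) and (3), discard the countably many eventually zero members of $X$ and list the rest as $\langle z_\xi:\xi<\lambda\rangle$. Let $f_\xi(n)$ be the least $k>n$ with $z_\xi(k)=1$. Call $a\in[\omega]^\omega$ \emph{$\xi$-sparse} if $f_\xi(u)<\min(a\setminus(u+1))$ for all but finitely many $u\in a$. This property passes to infinite subsets and ignores finite changes. It suffices to find one $a$ which is $\xi$-sparse for all $\xi$. For then every $z_\xi$ takes the value $1$ between all but finitely many pairs of consecutive members of $a$, and the set of such reals is meagre.

Assume (2), and suppose that for each $a$ there is a least $\xi(a)$ such that $a$ is not $\xi(a)$-sparse. Note that $\xi(a')\ge\xi(a)$ when $a'\subseteq a$. Let $a^0$ and $a^1$ consist of the members of $a$ in even and in odd positions, and let $h$ be homogeneous for the property $\xi(a^0)<\xi(a^1)$. Deleting $\min a$ exchanges these two ordinals, so $\xi(a^0)=\xi(a^1)$ for all $a\in[h]^\omega$. Put $\xi=\xi(h^0)$. There are infinitely many triples $u<v<w$, consecutive in $h$, with $u,w\in h^0$ and $f_\xi(u)\ge w$. Using such triples $u_k<v_k<w_k$ and further points $y_k\in h$, build
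$$a=\{u_0<v_0<w_0<y_0<u_1<v_1<w_1<y_1<\cdots\}$$
with $f_\xi(v_k)<y_k$ and $f_\xi(y_k)<v_{k+1}$. Then $a^0\subseteq h^0$ is not $\xi$-sparse, so $\xi(a^0)=\xi$. But $a^1$ is $\xi$-sparse, so $\xi(a^1)\ne\xi$, a contradiction.

Assume (3). Well-ordered unions of null sets are null. Otherwise take a counterexample of least length and order the points of its union by their first appearance; this relation violates Fubini's theorem. Fix pairwise disjoint sets $e_{n,k}\subseteq\omega$ with $|e_{n,k}|=n+1$, and let $C_{n,k}$ be the set of $y\in2^\omega$ which vanish on $e_{n,k}$. Each set $\limsup_nC_{n,f_\xi(n)}$ is null, so some closed $K$ of positive measure misses all of them. We may assume that every nonempty $K\cap[s]$ has positive measure. For fixed $n$ the $C_{n,k}$ are independent events of equal positive measure, so a nonempty $K\cap[s]$ misses only finitely many of them. Let $g(n)$ be the least number above $n$ and above all $k$ such that $C_{n,k}$ misses some nonempty $K\cap[s]$ with $|s|\le n$. For each $\xi$, the Baire category theorem in $K$ gives a nonempty $K\cap[s]$ which misses $C_{n,f_\xi(n)}$ for all large $n$. Hence $f_\xi(n)<g(n)$ for all large $n$, and $\{0,g(0),g(g(0)),\ldots\}$ is $\xi$-sparse.
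\end{proof}

\section{Independent Families}\label{sec:ind}

Throughout this section $\sJ$ is an ideal on an ordinal $\kappa$ and $\sF$ is $\sJ$-independent. Let $\Pn$ be the set of finite partial functions from $\sF$ to $2$, called conditions, and put
$$\bc(p)=\{\alpha<\kappa:(\forall x\in\dom p)(\alpha\in x\leftrightarrow p(x)=1)\}.$$
If $p$ and $q$ are compatible then $\bc(p)\cap\bc(q)=\bc(p\cup q)\notin\sJ$, and otherwise $\bc(p)\cap\bc(q)=\emptyset$. The density ideal originates in Shelah's \cite{shelah}; we use the version in \cite{bt}.

\begin{defn}
The density ideal of $\sF$ is
$$\sI=\id_\sJ(\sF)=\{a\subseteq\kappa:(\forall p\in\Pn)(\exists q\supseteq p)(\bc(q)\cap a\in\sJ)\}.$$
For $a\subseteq\kappa$ let $O(a)=\{p\in\Pn:\bc(p)\setminus a\in\sI\}$.
\end{defn}

Then $\sI$ is an ideal which includes $\sJ$ and contains no $\bc(p)$. If $\sF$ is infinite then $\sI$ contains the singletons, since any condition can be extended at a new coordinate so as to exclude a given point.

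The following are immediate and will be used freely. The set $O(a)$ is closed under extension, $O(a\cap a')=O(a)\cap O(a')$, and $O(a)\subseteq O(a')$ whenever $a\setminus a'\in\sI$. If $a\in\sI$ then $O(a)=\emptyset$. Hence if $a\cap a'\in\sI$, then every member of $O(a)$ is incompatible with every member of $O(a')$. Finally $p\in O(\bc(p))$, and every member of $O(\bc(p))$ is compatible with $p$.

\begin{lem}\label{basic}
Let $a\subseteq\kappa$.
\begin{enumerate}
\item If $\sF$ is maximal then $O(a)\cup O(\kappa\setminus a)\ne\emptyset$.
\item If every extension of $r\in\Pn$ is compatible with a member of $O(a)$, then $r\in O(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a\in\sF$ then $\{\langle a,1\rangle\}\in O(a)$. Otherwise $\sF\cup\{a\}$ is not $\sJ$-independent, so for some $p$ one of $\bc(p)\setminus a$ and $\bc(p)\cap a$ is in $\sJ$.

(2) Given $s\in\Pn$, we need $q\supseteq s$ with $\bc(q)\cap(\bc(r)\setminus a)\in\sJ$. If $s$ is incompatible with $r$, take $q=s$. Otherwise $s\cup r$ is compatible with some $p\in O(a)$, and some $q\supseteq s\cup r\cup p$ has $\bc(q)\cap(\bc(p)\setminus a)\in\sJ$. This last set is $\bc(q)\setminus a$.
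\end{proof}

Although $\Pn$ need not be well-orderable, we can choose from the sets $O(a)$. This is the step which replaces $\thry{DC}$. The choice of a maximal root in its proof is as in the $\Delta$-system lemma.

\begin{lem}\label{least}
There is a linear order $\prec$ of $\Pn$, definable from $\sF$, in which every nonempty $O(a)$ has a least element.
\end{lem}

\begin{proof}
As a family of sets of ordinals, $\sF$ is linearly ordered by first difference. So each condition can be listed canonically as a finite sequence from $\sF\times2$. Order the conditions first by size and then lexicographically.

Let $n$ be the least size of a member of $O(a)$. It suffices to show that $M=\{p\in O(a):|p|=n\}$ is finite. Suppose not, and take $r$ of largest size such that $M_r=\{p\in M:r\subseteq p\}$ is infinite. Then $|r|<n$. Let $q\supseteq r$. A member of $M_r$ which is incompatible with $q$ extends $r\cup\{\langle x,1-q(x)\rangle\}$ for one of the finitely many $x\in\dom q\setminus\dom r$. By the choice of $r$ there are only finitely many such members. So some member of $M_r$ is compatible with $q$. Lemma \ref{basic} now gives $r\in O(a)$, contradicting the minimality of $n$.
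\end{proof}

\begin{thm}\label{linked}
Suppose $Y\subseteq\kappa$ and $O(a)\cup O(Y\setminus a)\ne\emptyset$ for all $a\subseteq Y$. Then there is a maximal $\sI$-linked system on $Y$. In particular, if $\sF$ is maximal then there is one on $\kappa$.
\end{thm}

\begin{proof}
For $a\subseteq Y$ let $m(a)$ be the $\prec$-least member of $O(a)\cup O(Y\setminus a)$, and put
$$\sL=\{a\subseteq Y:m(a)\in O(a)\}.$$
Since $m(a)=m(Y\setminus a)$, one of $a$ and $Y\setminus a$ is in $\sL$. Suppose $a,a'\in\sL$ and $a\cap a'\in\sI$. Then $m(a)\in O(a)\subseteq O(Y\setminus a')$, so $m(a')\preceq m(a)$. By symmetry $m(a)=m(a')$. This condition lies in $O(a)\cap O(a')=O(a\cap a')$, which is empty.
\end{proof}

\begin{lem}\label{split}
Assume $\thry{NL}$. If $Y$ is the union of a sequence $\langle A_n:n<\omega\rangle$ of members of $\sI$, then there is $a\subseteq Y$ with $O(a)=O(Y\setminus a)=\emptyset$.
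\end{lem}

\begin{proof}
We may take the $A_n$ to be disjoint. If there is no such $a$, let $\sL$ be given by theorem \ref{linked}. Then $\{x\subseteq\omega:\bigcup_{n\in x}A_n\in\sL\}$ is a maximal $\fin$-linked system.
\end{proof}

\begin{cor}\label{nl}
Assume $\thry{NL}$. If $\kappa$ is the union of countably many members of $\sI$, or if $\fin\le\langle\sJ,\sI\rangle$, then $\sF$ is not maximal.
\end{cor}

\begin{proof}
The first case follows from lemmas \ref{basic} and \ref{split}. In the second, let $\Sigma$ be a witness, suppose $\sF$ is maximal, and let $\sL$ be a maximal $\sI$-linked system on $\kappa$. The cofinite sets, together with the infinite co-infinite $x$ such that $\Sigma(x)\in\sL$, form a maximal $\fin$-linked system.
\end{proof}

So the main theorem of \cite{bt} holds in $\thry{ZF}+\thry{NL}$. The corollary also covers every infinite $\sF$ on a countable ordinal, and every ideal $\sJ\supseteq\sB(\kappa)$ when $\cf(\kappa)=\omega$. For the general case we bring in $\thry{WM}$.

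\begin{thm}\label{main}
Assume $\thry{NL}+\thry{WM}$; any of the three hypotheses of proposition \ref{reg} suffices. Let $\sJ$ be any ideal on any ordinal $\kappa$. Then no Dedekind infinite $\sJ$-independent family $\sF$ is maximal.
\end{thm}

\begin{proof}
Let $\langle x_n:n<\omega\rangle$ be distinct members of $\sF$, and define $e:\kappa\to2^\omega$ by $e(\alpha)(n)=1\leftrightarrow\alpha\in x_n$. The range of $e$ is well-orderable, so it is covered by a sequence of nowhere dense sets. By corollary \ref{nl} it is enough to show that $e^{-1}[K]\in\sI$ whenever $K\subseteq 2^\omega$ is nowhere dense.

Given $p\in\Pn$, take $k$ such that $x_n\notin\dom p$ for $n\ge k$, and take $s\in2^k$ with $s(n)=p(x_n)$ whenever $x_n\in\dom p$. Extend $s$ to $t$ with $[t]\cap K=\emptyset$. Then $q=p\cup\{\langle x_n,t(n)\rangle:n<|t|\}$ is a condition, and $\bc(q)\cap e^{-1}[K]=\emptyset$.
\end{proof}

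\begin{remark}
The theorem does not extend from ordinals to arbitrary sets. If all sets of reals have the property of Baire, then the sets $\{z\in2^\omega:z(n)=1\}$ form a maximal independent family modulo the meagre ideal.
\end{remark}

\begin{cor}\label{natural}
Assume $\thry{AD}$. Suppose $\kappa<\Theta$, or $V=L(\R,J)$ for a set of ordinals $J$, or $V=L(\wp(\R))$. Then for no ideal $\sJ$ on $\kappa$ is there an infinite maximal $\sJ$-independent family.
\end{cor}

\begin{proof}
By fact \ref{ad} and theorem \ref{main}, it suffices to show that every infinite $\sF\subseteq\wp(\kappa)$ is Dedekind infinite. In each case there is a set $X$ such that every subset of $\kappa$ is ordinal definable from $X$ and a set of reals: take a surjection $\R\to\wp(\kappa)$, or $J$, or $\emptyset$ respectively. For $A\subseteq\R$ let $\sF_A$ consist of the members of $\sF$ which are ordinal definable from $X$, $A$, and a real. These sets cover $\sF$, and by Wadge's lemma they form a chain under inclusion.

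If they are all finite then there is at most one of each size. As $\sF$ is linearly ordered, it is then countable. If some $\sF_A$ is infinite, use $\thry{AC}_\omega(\R)$ to choose reals $r_n$ such that at least $n$ members of $\sF$ are ordinal definable from $X,A,r_n$. The members of $\sF$ which are ordinal definable from $X$, $A$, and $\langle r_n:n<\omega\rangle$ then form an infinite well-orderable set.
\end{proof}

With neither $\thry{WM}$ nor a countably infinite subfamily, a maximal family still yields a large cardinal. The idea of extracting a saturated ideal from a maximal independent family is Kunen's \cite{kunen}. Lemma \ref{least} lets us carry it out in an inner model of choice.

\begin{thm}\label{lower}
Suppose that for some ideal $\sJ$ on an ordinal there is an infinite maximal $\sJ$-independent family $\sF$. Then either there is a maximal $\fin$-linked system on $\omega$, or there is an inner model with a measurable cardinal.
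\end{thm}

\begin{proof}
Assume $\thry{NL}$. Let $H$ be the class of sets hereditarily ordinal definable from the two parameters $\sF$ and $\sJ$. It is a model of $\thry{ZFC}$, and it contains every subset of $H$ which is ordinal definable from these parameters. In particular it contains $\sI\cap H$, the family $E=\sF\cap H$, and $\Pn_0=\{p\in\Pn:\dom p\subseteq E\}$. In $H$ the poset $\Pn_0$ is c.c.c. If $a\in H$ and $O(a)\ne\emptyset$, then the least member of $O(a)$ is ordinal definable from $\sF$ and $\sJ$. So is each member of its domain, because $\sF$ is definably linearly ordered. Thus
\begin{equation}\tag{$\star$}
a\in\wp(\kappa)\cap H\text{ and }O(a)\ne\emptyset\quad\Longrightarrow\quad\min{}_\prec O(a)\in\Pn_0.
\end{equation}

Call $p\in\Pn_0$ \emph{split} if there is $a\in H$ with $a\subseteq\bc(p)$ and $O(a)=O(\bc(p)\setminus a)=\emptyset$. The set of such pairs $\langle p,a\rangle$ belongs to $H$. Call $p$ \emph{small} if, in $H$, the set $\bc(p)$ is a countable union of members of $\sI\cap H$.

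We claim that the conditions which are split or small are not dense in $\Pn_0$. Suppose they are. In $H$ choose a maximal antichain $A\subseteq\Pn_0$ of such conditions, and a witness $a_p$ for each split $p\in A$. The sets $\bc(p)$ for $p\in A$ are disjoint. Since $A$ is countable in $H$, the set $Y=\bigcup\{\bc(p):p\in A\text{ is not split}\}$ is a countable union of members of $\sI$. In $V$, lemma \ref{split} gives $c\subseteq Y$ with $O(c)=O(Y\setminus c)=\emptyset$. Put
$$a=c\cup\bigcup\{a_p:p\in A\text{ is split}\}.$$
By maximality there is $q\in O(a)\cup O(\kappa\setminus a)$. Some $p\in A$ is compatible with $q\res E$, and hence with $q$. Then $p\cup q$ lies in $O(\bc(p)\cap a)$ or in $O(\bc(p)\setminus a)$. If $p$ is split these are $O(a_p)$ and $O(\bc(p)\setminus a_p)$, and otherwise they are included in $O(c)$ and $O(Y\setminus c)$. In either case both are empty. This proves the claim.

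Fix $p\in\Pn_0$ with no split or small extension in $\Pn_0$. We show that if $a\in H$, $a\subseteq\bc(p)$, and $O(a)=\emptyset$, then $a\in\sI$. Let $s\in\Pn$ extend $p$, and put $q=s\res E$. Since $q$ is not split and $O(\bc(q)\cap a)=\emptyset$, $(\star)$ gives $r\in\Pn_0\cap O(\bc(q)\setminus a)$. This $r$ belongs to $O(\kappa\setminus a)$. It is compatible with $q$, and hence with $s$. By lemma \ref{basic} we get $p\in O(\kappa\setminus a)$, that is, $a\in\sI$.

It follows that $a\mapsto\min_\prec O(a)$, a map whose restriction to $H$ lies in $H$, sends any disjoint family in $H$ of $\sI$-positive subsets of $\bc(p)$ injectively to an antichain of $\Pn_0$. So such families are countable in $H$. In $H$, consider the $\sigma$-ideal on $\bc(p)$ generated by $\sI\cap H\cap\wp(\bc(p))$. It is proper because $p$ is not small, it contains the singletons because $\sF$ is infinite, and its positive sets are $\sI$-positive. Now apply fact \ref{sat} in $H$.
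\end{proof}

\section{Dedekind Finite Families}

We now build an infinite maximal independent family without adding sets of reals. Until the end of the proof of theorem \ref{upper} we assume
\begin{equation}\tag{$\dagger$}
\begin{gathered}
U\text{ is a normal measure on a cardinal }\kappa>\Theta,\text{ and}\\
\text{every set is ordinal definable from }U\text{ and a real.}
\end{gathered}
\end{equation}
If $U$ is any normal measure on a cardinal $\kappa>\Theta^{L(\R)[U]}$, then $(\dagger)$ holds in $L(\R)[U]$ for the restriction of $U$ to that model.

Let $H=\thry{HOD}_U$, where $U$ is a single parameter. Then $H$ is a model of $\thry{ZFC}$ in which $U\cap H$ is a normal measure. So $U$ contains
$$S=\{\alpha:\Theta<\alpha<\kappa\text{ and }\alpha\text{ is inaccessible in }H\}.$$
The following poset is Kaplan's splitting forcing \cite{kaplan}, computed in $H$ and started above $\Theta$.

\begin{defn}
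Working in $H$, call $A\subseteq S$ thin if $A\cap\gamma$ is nonstationary in $\gamma$ for every inaccessible $\gamma\le\kappa$. For a finite nonempty $T\in H$, let $\Q_T$ be the set of functions in $H$ from a thin set to $T$, ordered by extension.
\end{defn}

Thin sets do not belong to $U$. Since $\min S>\Theta$, any increasing sequence of conditions which lies in $H$ and has length at most $\Theta$ has its union in $\Q_T$. The first lemma, a relative of Easton's lemma, reduces dense sets of $V$ to dense sets of $H$.

\begin{lem}\label{dist}
Let $\langle D_{\alpha,z}:\alpha<\kappa,\ z\in\R\rangle$ be dense open subsets of $\Q_T$. There is a sequence $\langle D'_\alpha:\alpha<\kappa\rangle\in H$ of dense open sets with $D'_\alpha\subseteq\bigcap_zD_{\alpha,z}$.
\end{lem}

\begin{proof}
The family is definable from $U$, ordinals, and a real. Let that real vary, using $\Q_T$ whenever the definition fails to give a dense open set, and absorb it into the index $z$. This only enlarges the family at each $\alpha$, so we may assume that the family is ordinal definable from $U$. Then the sequence of open sets $D'_\alpha=\bigcap_zD_{\alpha,z}$ is in $H$.

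To see that $D'_\alpha$ is dense, start from any $f_0\in\Q_T$. If $f_\xi\notin D'_\alpha$, let $f_{\xi+1}$ be the least extension of $f_\xi$, in the canonical well-order of $H$, which belongs to some $D_{\alpha,z}$ not containing $f_\xi$. Take unions at limits. The sequence is ordinal definable from $U$, so these unions are conditions at all limit stages below $\Theta$. For each $z$ there is at most one $\xi$ with $f_\xi\notin D_{\alpha,z}$ and $f_{\xi+1}\in D_{\alpha,z}$. If the construction ran for $\Theta$ steps, this would define a map from a set of reals onto $\Theta$. So some $f_\xi$ lies in $D'_\alpha$.
\end{proof}

The next lemma is a combinatorial form of Kaplan's theorem that a normal measure, together with any one piece of the generic partition, generates a measure \cite[\S2]{kaplan}. The fusion in its proof goes back to Friedman and Magidor \cite{fm}.

\begin{lem}\label{fusion}
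Let $\langle D_\alpha:\alpha<\kappa\rangle$ be dense open subsets of $\Q_T$ and let $f\in\Q_T$. There are $g\supseteq f$ in $\Q_T$ and $Z\in U$ such that $Z\subseteq S\setminus\dom g$ and $g\cup\{\langle\alpha,t\rangle\}\in D_\alpha$ for all $\alpha\in Z$ and $t\in T$.
\end{lem}

\begin{proof}
By lemma \ref{dist} we may assume the sequence is in $H$, and we work there. For $i<\kappa$ we define increasing conditions $f_i$, decreasing clubs $C_i\subseteq\kappa\setminus\dom f_i$, and an increasing continuous sequence of ordinals $\alpha_i\in C_i$, so that $f_j\res(\alpha_i+1)=f_i\res(\alpha_i+1)$ for $i<j$. Start with $f_0=f$, a club $C_0$ missing $\dom f$, and $\alpha_0=\min C_0$.

Suppose stage $i$ is done. If $\alpha_i\notin S$ put $h_i=f_i$. Otherwise choose $h_i\supseteq f_i$ such that $\alpha_i\notin\dom h_i$ and $h_i\cup\{\langle\alpha_i,t\rangle\}\in D_{\alpha_i}$ for all $t\in T$. To find it, go through the finitely many $t$, each time adding $\langle\alpha_i,t\rangle$, extending into $D_{\alpha_i}$, and deleting $\langle\alpha_i,t\rangle$ again. In both cases put $f_{i+1}=f_i\cup h_i\res(\alpha_i,\kappa)$. Choose a club $C_{i+1}\subseteq C_i$ missing $\dom f_{i+1}$, and let $\alpha_{i+1}$ be its least member above $\alpha_i$.

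At a limit $j<\kappa$ take the union of the $f_i$, the intersection of the $C_i$, and the supremum of the $\alpha_i$. Then $\alpha_j\in C_j$ and $C_j$ misses $\dom f_j$. To see that $\dom f_j$ is thin, let $\gamma\le\kappa$ be inaccessible. If $\gamma<\alpha_j$, then $f_j\res\gamma=f_i\res\gamma$ for some $i<j$. If $\gamma=\alpha_j$, then $\{\alpha_i:i<j\}$ is a club in $\gamma$ missing $\dom f_j$. If $\gamma>\alpha_j$, then $j<\gamma$, and $\dom f_j\cap\gamma$ is a union of $j$ nonstationary sets.

For $U$-almost every $\alpha$ we have $\alpha\in S$ and $\alpha_\alpha=\alpha$. Let $g\subseteq\kappa\times T$ be represented in the ultrapower by $\alpha\mapsto h_\alpha\res\alpha$. By normality there is a set $Z\in U$ of such $\alpha$ on which $g\cap(\alpha\times T)=h_\alpha\res\alpha$. So $g$ is a function, and $\dom g\subseteq S$ is nonstationary in every inaccessible below $\kappa$. A stationary subset of a measurable cardinal reflects at an inaccessible, so $\dom g$ is nonstationary in $\kappa$ too. Thus $g\in\Q_T$, and we may remove $\dom g$ from $Z$.

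If $i\le\alpha\in Z$ then $f_i\res\alpha\subseteq h_\alpha\res\alpha\subseteq g$. As $Z$ is unbounded, $g$ extends every $f_i$. For $\alpha\in Z$ we therefore have $h_\alpha\subseteq(h_\alpha\res\alpha)\cup f_{\alpha+1}\subseteq g$, and the lemma follows because $D_\alpha$ is open.
\end{proof}

In the next proof the generic sets are cut down to members of $U$, so that maximality holds for small ideals as well. This device is adapted from \cite{kunen}.

\begin{thm}\label{upper}
Assume $(\dagger)$. There is a symmetric extension $N$, with the same reals and the same sets of reals as $V$, in which $\kappa$ is regular and there is an infinite $\sF\subseteq\wp(\kappa)$ such that:
\begin{enumerate}
\item every boolean combination from $\sF$ meets every member of $U$;
\item for every $a\subseteq\kappa$, some intersection of finitely many members of $\sF$ is included in $a$ or disjoint from $a$.
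\end{enumerate}
In particular, in $N$ the family $\sF$ is a maximal $\sJ$-independent family for every ideal $\sJ\subseteq\sB(\kappa)=[\kappa]^{<\kappa}$.
\end{thm}

\begin{proof}
Let $\Lambda=U\times\omega$, and let $G$ be generic for the finite support product of copies of $\Q_2$ indexed by $\Lambda$. The permutations of $\Lambda$ which preserve the first coordinate act on this product. Let $N$ be the symmetric extension given by the filter generated by the pointwise stabilizers of finite subsets of $\Lambda$. Coordinate $i$ adds a function $c_i:S\to2$. Put
$$x_{\langle Z,n\rangle}=\{\alpha\in Z\cap S:c_{\langle Z,n\rangle}(\alpha)=1\}\quad\text{and}\quad\sF=\{x_i:i\in\Lambda\}.$$
A permutation $\pi$ sends the canonical name for $x_i$ to the canonical name for $x_{\pi(i)}$. So each $x_i$ is in $N$, and so is $\sF$.

Let $a\in N$ be a subset of $V$, with a name $\dot a$ supported by a finite nonempty $E\subseteq\Lambda$. If $p\Vdash\check u\in\dot a$ then $p\res E\Vdash\check u\in\dot a$. Indeed, given $q$ extending $p\res E$, some permutation $\pi$ fixing $E$ pointwise moves the rest of the support of $p$ off the support of $q$. Then $\pi p$ is compatible with $q$ and forces $\check u\in\dot a$. Hence $a\in V[G\res E]$.

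Enumerate $E$, and so identify $2^E$ with $T=2^{|E|}$. The conditions of $\Q_2^E$ whose coordinates share one domain form a dense copy of $\Q_T$. So $V[G\res E]$ is a $\Q_T$-generic extension, with generic function $c_E(\alpha)=\langle c_i(\alpha):i\in E\rangle$. By lemma \ref{dist}, $\Q_T$ adds no subsets of $\omega$ or of $\R^V$. Therefore $N$ has no new reals or sets of reals.

\smallskip
\noindent\emph{Claim.} If $\mu<\kappa$ and $\varphi:\kappa\to\mu$ is in $N$, then there are a finite $E\subseteq\Lambda$, a set $Z\in U$ with $Z\subseteq S$, and $v:2^E\to\mu$ such that $\varphi(\alpha)=v(c_E(\alpha))$ for all $\alpha\in Z$.
\smallskip

To prove this, take $E$ with $\varphi\in V[G\res E]$, and a $\Q_T$-name $\dot\varphi$ for $\varphi$ which is forced to be a function from $\kappa$ to $\mu$. Let $D_\alpha$ be the set of conditions deciding $\dot\varphi(\alpha)$. By genericity there are $g$ and $Z$ as in lemma \ref{fusion} with $g$ in the generic filter. For each $t\in T$, the value that $g\cup\{\langle\alpha,t\rangle\}$ forces for $\dot\varphi(\alpha)$ is a function of $\alpha\in Z$ which lies in $V$. Since $U$ is $\kappa$-complete in $V$ and $T$ is finite, we may shrink $Z$ so that each of these functions has a constant value $v(t)$. For $\alpha\in Z$ the condition $g\cup\{\langle\alpha,c_E(\alpha)\rangle\}$ is in the generic filter, and the claim follows.

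A cofinal map $\rho:\mu\to\kappa$ in $N$ with $\mu<\kappa$ would give a function $\alpha\mapsto\min\{\xi:\rho(\xi)\ge\alpha\}$ with bounded fibres. By the claim this function takes only finitely many values on some unbounded set, which is impossible. So $\kappa$ is regular in $N$.

For (1), fix a finite $E\subseteq\Lambda$, a pattern $t\in2^E$, and $Z\in U$. Let $Z'\in U$ be the intersection of $S$, $Z$, and the first coordinates of the members of $E$. For any condition $p$ there is $\alpha\in Z'$ outside the thin sets $\dom p(i)$, $i\in E$, and we can extend $p$ to force $c_E(\alpha)=t$. By genericity some $\alpha\in Z$ satisfies $\alpha\in x_i\leftrightarrow t(i)=1$ for all $i\in E$. This proves (1). It also shows that the $x_i$ are distinct, so $\sF$ is infinite.

For (2), apply the claim to the characteristic function of $a$, obtaining $E$ and $Z$. The set
$$x_{\langle Z,0\rangle}\cap\bigcap_{i\in E}x_i$$
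is included in $Z$, and $c_E$ is constant on it. So it is included in $a$ or disjoint from $a$.

Finally, $U$ contains the final segments of $\kappa$, so by (1) every boolean combination is unbounded. By (2), adding any new set to $\sF$ creates an empty boolean combination.
\end{proof}

\begin{remark}
The family $\sF$ is independent and generates an ultrafilter. This already forces it to be Dedekind finite. Given distinct $y_0,y_1,\ldots\in\sF$, the union over even $n$ of the sets $\bigcap_{k<n}y_k\setminus y_n$ would violate (2).
\end{remark}

\begin{thm}\label{equicon}
The following theories are equiconsistent.
\begin{enumerate}
\item $\thry{ZFC}$ $+$ there is a measurable cardinal.
\item $\thry{ZF}$ $+$ all sets of reals have the property of Baire $+$ for some ideal $\sJ$ on an ordinal there is an infinite maximal $\sJ$-independent family.
\item $\thry{ZF}$ $+$ all three hypotheses of proposition \ref{reg} $+$ for some regular $\kappa$ there is an infinite maximal $\sB(\kappa)$-independent family.
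\end{enumerate}
\end{thm}

\begin{proof}
Theory (3) implies (2). By proposition \ref{reg} and theorem \ref{lower}, theory (2) gives an inner model of (1).

Assume (1), and let $U_0$ be a normal measure on $\kappa$. Let $\delta<\kappa$ be inaccessible and $g\subseteq\thry{Col}(\omega,{<}\delta)$ be generic. In $V[g]$ let $U$ be the normal measure generated by $U_0$, and let $W=L(\R)[U]$. Since $\Theta^W\le\Theta^{V[g]}<\kappa$, the model $W$ satisfies $(\dagger)$. Each set of reals in $W$ is definable in $V[g]$ from $U_0$, ordinals, and a real, so it has the three properties in fact \ref{levy}. The witnesses to these properties are coded by reals, as are countable sequences of reals. So $W$ satisfies all three hypotheses of proposition \ref{reg}. These hypotheses depend only on the reals and sets of reals, so they remain true in the extension of $W$ given by theorem \ref{upper}. That extension is a model of (3).
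\end{proof}

\begin{thm}\label{adcon}
If $\thry{ZF}+\thry{DC}+\thry{AD}_\R$ is consistent, then so is $\thry{ZF}+\thry{AD}$ $+$ for some regular $\kappa$ there is an infinite maximal $\sB(\kappa)$-independent family.
\end{thm}

\begin{proof}
Assume $\thry{DC}+\thry{AD}_\R$. Take $\theta$ as in fact \ref{adr}, and a normal measure $U$ on some $\kappa$ with $\theta<\kappa<\Theta$. Let $W=L(\R)[U]$. Since $U$ is ordinal definable, every member of $W$ is ordinal definable from a real in $V$. Hence $\Theta^W\le\theta<\kappa$, and $W$ satisfies $(\dagger)$. It satisfies $\thry{AD}$ because it contains all reals. The extension of $W$ given by theorem \ref{upper} has the same reals and sets of reals as $W$, so it satisfies $\thry{AD}$ too.
\end{proof}

The ideal $\sB(\kappa)$ in this model is $\kappa$-complete, so it is among the ideals considered in \cite{bt}. Under $\thry{AD}$, infinite maximal families are thus impossible below $\Theta$ and consistently exist above it. We do not know what happens at $\Theta$, nor whether the linked system of theorem \ref{linked} can be improved to an ultrafilter.

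\begin{qstn}
Is it consistent with $\thry{AD}$ that there is an infinite maximal $\sJ$-independent family for some ideal $\sJ$ on $\Theta$?
\end{qstn}

\begin{qstn}
Does $\thry{ZF}$ prove that if there is a maximal independent family on $\omega$, then there is a nonprincipal ultrafilter on $\omega$?
\end{qstn}

\begin{thebibliography}{99}

\bibitem{baayen} P. C. Baayen, \emph{Maximal linked systems in topology}, General Topology and its Relations to Modern Analysis and Algebra IV, Part B, Prague, 1977, 28--36.

\bibitem{bt} S. Bahrke and N. Trang, \emph{Independent families under determinacy-like hypotheses}, arXiv preprint, November 2026.

\bibitem{bfk} J. Brendle, V. Fischer, and Y. Khomskii, \emph{Definable maximal independent families}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1905.04756.

\bibitem{fm} S.-D. Friedman and M. Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.

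\bibitem{hlz} J. He, J. Luo, and S. Zhang, \emph{Ramsey property and pathological sets: almost disjointness, independence and other maximal objects}, arXiv:2604.26570.

\bibitem{kanamori} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{kaplan} E. Kaplan, \emph{The number of normal measures, revisited}, arXiv:2507.20466.

\bibitem{kkmw} A. S. Kechris, E. M. Kleinberg, Y. N. Moschovakis, and W. H. Woodin, \emph{The axiom of determinacy, strong partition properties and nonsingular measures}, Cabal Seminar 77--79, Lecture Notes in Math. 839, Springer, 1981.

\bibitem{kunen} K. Kunen, \emph{Maximal $\sigma$-independent families}, Fund. Math. \textbf{117} (1983), 75--80.

\bibitem{ls} A. L\'evy and R. M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.

\bibitem{mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

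\bibitem{miller84} A. W. Miller, \emph{Additivity of measure implies dominating reals}, Proc. Amer. Math. Soc. \textbf{91} (1984), 111--117.

\bibitem{miller} A. W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem{mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{shelah} S. Shelah, \emph{$\mathrm{Con}(\mathfrak{u}>\mathfrak{i})$}, Arch. Math. Logic \textbf{31} (1992), 433--443.

\bibitem{sol70} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{sol71} R. M. Solovay, \emph{Real-valued measurable cardinals}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 397--428.

\bibitem{sol78} R. M. Solovay, \emph{The independence of DC from AD}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978.

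\bibitem{steel} J. R. Steel, \emph{The derived model theorem}, Logic Colloquium 2006, Cambridge Univ. Press, 2009.

\end{thebibliography}

\end{document}
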